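\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\tO}{\widetilde O}

\title{Hall's Theorem in Polylogarithmic Time for All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bipartite graph with left degrees at least $\delta$ and right degrees at most $r<\delta$ has a matching that saturates the left side. Finding one is equivalent to hypergraph sinkless orientation. Brandt, Maus, Narayanan, Schager and Uitto [SODA'25] solve this problem in $O(\log_{\delta/r}n)$ rounds of the \LOCAL{} model. For $\delta=r+1$ their bound is $O(r\log n)$, and there are instances on which their approach needs $\Omega(\sqrt n)$ rounds.

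We give a deterministic algorithm that runs in $O(\log^9 n)$ rounds for all $\delta>r$, and in $\tO(\log^3 n)$ rounds if $\delta-r\ge\log^6 n$. The condition $\delta>r$ cannot be weakened, since the case $\delta=r$ is known to need linear time. The algorithm uses discrepancy theory to find a fractional matching whose support breaks into pieces of small diameter after removing nodes with large slack. It then applies a new distributed version of Hall's theorem.

We also raise the lower bound from $\Omega(\log_\delta n)$ to $\Omega(\log_{\delta-r+1}(n/r))$ when $\delta$ is close to $r$. For $\delta=r+1$ and $r\le n^{0.99}$ the complexity is therefore $\log^{\Theta(1)}n$.
\end{abstract}

\section{Introduction}

By Hall's theorem~\cite{Hall}, a bipartite graph with left degrees at least $\delta$ and right degrees at most $r\le\delta$ has a matching that covers the left side. Brandt, Maus, Narayanan, Schager and Uitto~\cite{BMNSU} studied how locally such a matching can be found. They proved that $\delta=r$ requires linear time and that $O(\log_{\delta/r}n)$ rounds suffice whenever $\delta>r$. Their work has since been used for degree splitting and edge coloring~\cite{MNS,BBN}.

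The upper bound is logarithmic if $\delta$ exceeds $r$ by a constant factor. It degrades to $O(r\log n)$ for $\delta=r+1$, which is the case that arises in the edge coloring algorithms of~\cite{GKMU,BMNSU}. So for large degrees it was not known whether the problem is local throughout the range $\delta>r$. We show that it is.

\paragraph{Model of computation.}
We use the \LOCAL{} model~\cite{Linial}. Nodes have unique $O(\log n)$-bit identifiers and communicate in synchronous rounds, with no limit on message size or local computation. For a multihypergraph with $n$ vertices, minimum degree $\delta$ and maximum rank $r$, the network is the bipartite incidence graph, and the nodes know $n$, $\delta$ and $r$. The notation $\tO$ hides factors polynomial in $\log\log n$.

\paragraph{Hypergraph sinkless orientation.}
In a \emph{hypergraph sinkless orientation} (HSO), each hyperedge is outgoing for exactly one of its vertices and each vertex has an outgoing hyperedge. Computing one amounts to finding a matching in the incidence graph that saturates the vertex side.

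\subsection{Our Contributions: Main Results}

\begin{theorem}\label{thm:main}
There is a deterministic \LOCAL{} algorithm that computes an HSO of any $n$-vertex multihypergraph with minimum degree $\delta$ and maximum rank $r<\delta$ in
\[
\tO(\log^3 n)+O\!\left(\frac{\log^9 n}{\delta-r}\right)
\]
rounds. In particular, $O(\log^9 n)$ rounds suffice for all $\delta>r$.
\end{theorem}

Thus the dependence on $\delta/r$ in~\cite{BMNSU} is not inherent, and no lower bound of the form $\Omega(\log_{\delta/r}n)$ holds for all parameters. For small degrees, or for $\delta/r$ bounded away from $1$, the algorithm of~\cite{BMNSU} remains faster, and we use it in those cases.

\begin{corollary}\label{cor:matching}
Consider an $n$-node bipartite graph with left degrees at least $\delta$ and right degrees at most $r$, and let $j\ge 1$ be an integer with $\delta>jr$. In $O(\log^9 n)$ deterministic rounds one can give every left node $j$ neighbors, with no neighbor given twice. For $j=1$ this is a maximum matching.
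\end{corollary}

The algorithm of~\cite{BMNSU} finds, around each vertex, a \emph{Hall graph}: a subhypergraph that has an HSO of its own. A better analysis of that algorithm cannot give Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:hall}
For every $r\ge2$ there is a multihypergraph with $n=2r^2$ vertices, rank $r$ and minimum degree $r+1$ in which every nonempty Hall graph has diameter $\Omega(\sqrt n)$.
\end{proposition}

The known lower bound is $\Omega(\log_\delta n)$; see~\cite{BMNSU}. It is trivial when $\delta=n^{\Omega(1)}$. We show that the base of the logarithm can be replaced by the gap between degree and rank.

\begin{theorem}\label{thm:lower}
Let $\delta>r\ge2$. Every deterministic algorithm for HSO on multihypergraphs with at most $n$ vertices, degrees at least $\delta$ and rank at most $r$ takes $\Omega(\log_{\delta-r+1}(n/r))$ rounds.
\end{theorem}

\begin{table}[h]
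\centering
\begin{tabular}{|l|c|c|}
\hline
$\delta=r+1$ & Previously~\cite{BMNSU} & This paper\\
\hline
Upper bound & $O(r\log n)$ & $O(\log^9 n)$\\
Lower bound & $\Omega(\log n/\log r)$ & $\Omega(\log(n/r))$\\
\hline
\end{tabular}
\caption{Deterministic round complexity of HSO at the smallest gap.}
\end{table}

Our bounds do not match. We leave open whether $O(\log n)$ rounds suffice for all $\delta>r$, which would be optimal for $\delta=r+1$ and $r\le n^{0.99}$.

\subsection{Our Technique in a Nutshell}

Let $\delta=r+1$. The uniform fractional matching leaves slack of order $1/\delta$ at each node, and the earlier algorithm uses only this ratio. But each vertex has $\delta$ \emph{distinct} neighbors in the incidence graph, so a constant amount of slack lies within distance one of it. We collect this slack at the few nodes that need it.

\paragraph{Separators.}
Suppose a fractional matching has slack $c$ at every node of a set $X$, and its support falls into pieces of diameter $D$ once $X$ is removed. Ball growing then needs to count only the nodes of $X$, and gives a saturating matching in $O(D\log n/c)$ rounds. Our goal is to make $D$ and $1/c$ polylogarithmic.

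\paragraph{Layers.}
From a network decomposition we build $O(\log n)$ dense subgraphs, called layers, whose components have small diameter. We divide the uniform fractional matching among them. A node that uses several layers joins their components, so we want every node outside $X$ to move all its weight to a single layer.

\paragraph{Rounding.}
Moving weight disturbs the totals of the neighbors, and only an error of order $1/\delta$ is affordable. We round half of one side at a time. The other half acts as \emph{helpers}, which spread the error by a short random walk. Since the weights are small, the walk has few large eigenvalues on any set of nodes. A partial coloring can cancel the error exactly in those directions, and the walk damps the rest.

This dimension count works as long as the walks from the unrounded nodes mostly stay where unrounded nodes are plentiful. If the walk from some node leaves that region with noticeable probability, it reaches slack for which few others compete. We send that slack back along the walk and put the node in $X$.

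\subsection{Comparison to Related Work}

\paragraph{HSO and matchings.}
Maus, Nolin and Schager~\cite{MNS} extend the range of the randomized HSO algorithm of~\cite{BMNSU} and give algorithms with small messages. For deterministic \LOCAL{} algorithms we know of no earlier improvement on $O(\log_{\delta/r}n)$. Bourreau, Brandt and Narayanan~\cite{BBN} relax the degree condition to a density condition, for use in $f(\Delta)\log n$-round algorithms. Their extension is the closest relative of our Theorem~\ref{thm:hall}. Khoury, Purohit, Schild and Wang~\cite{KPSW} show that large degrees help for approximate matching: in regular graphs of degree at least $\varepsilon^{-C}$, for a large constant $C$, a $(1+\varepsilon)$-approximation takes $O(\log(1/\varepsilon))$ randomized rounds. Our setting has $\varepsilon\approx1/\delta$ and allows no unmatched vertex.

\paragraph{Ideas that we borrow.}
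Hall graphs, their extraction by ball growing, and their combination by identifier order are from~\cite{BMNSU}. Section~\ref{sec:hall} adapts that argument. Keeping a few constraints exact while rounding goes back to Beck and Fiala~\cite{BF}, and we use the partial coloring lemma of Lovett and Meka~\cite{LM}. Discarding the top singular directions before a partial coloring step is also a known device; see Larsen~\cite{Larsen}. That smoothing by a kernel allows very small discrepancy is the idea behind kernel thinning~\cite{DM}.

\subsection{Outline of the Rest of the Paper}
Section~\ref{sec:prelim} lists the results we use and normalizes the input. Section~\ref{sec:hall} proves the distributed Hall's theorem with separators, and Section~\ref{sec:sep} computes a separator. Section~\ref{sec:hso} derives the upper bounds. Section~\ref{sec:lower} contains the lower bounds.

\section{Preliminaries}\label{sec:prelim}

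\paragraph{Notation.}
The incidence graph $B$ is a simple bipartite graph with sides $V$ (\emph{vertex nodes}) and $E$ (\emph{hyperedge nodes}). A matching is \emph{saturating} if it covers $V$. Distances are measured in $B$, and the \emph{weak diameter} of a set is the largest distance between two of its nodes. For edge weights $y$, we write $y(w)$ for the \emph{total} weight at a node $w$, and $y(w,S)$ for the weight between $w$ and a set $S$. We put
\[
k=\delta-r,\qquad N=10n^3,\qquad L=\lceil\log_2N\rceil .
\]
All hidden constants are absolute, and we may assume that $n$ is large.

We use the following three results.

\begin{theorem}[\cite{BMNSU}]\label{thm:old}
For $\delta>r$, an HSO can be computed deterministically in $O(\log_{\delta/r}n)$ rounds.
\end{theorem}

\begin{theorem}[Network decomposition~\cite{GG}]\label{thm:nd}
In a graph with at most $N$ nodes, one can deterministically compute in $\tO(\log^2N)$ rounds a partition into clusters of diameter $O(\log N)$, colored with $O(\log N)$ colors so that adjacent clusters have different colors.
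\end{theorem}

\begin{theorem}[Partial coloring~{\cite[Theorem 4]{LM}}]\label{thm:lm}
Let $v_1,\dots,v_M\in\mathbb R^m$ and $c_1,\dots,c_M\ge0$ satisfy $\sum_j\exp(-c_j^2/16)\le m/16$. Then some $\xi\in[-1,1]^m$ has at least $m/2$ coordinates in $\{-1,1\}$ and satisfies $|\xi\cdot v_j|\le c_j\|v_j\|_2$ for all $j$.
\end{theorem}

The statement in~\cite{LM} gives coordinates arbitrarily close to $\pm1$, and the version above follows by compactness.

\paragraph{Normalized instances.}
Call $B$ \emph{normalized} if it has at most $N$ nodes, $\delta>L^8$, $k<\delta/10$, all vertex nodes have degree $\delta$, and all hyperedge nodes have degree $r$ or $r-1$.

\begin{lemma}\label{lem:norm}
It suffices to prove the bound of Theorem~\ref{thm:main} for normalized instances.
\end{lemma}
\begin{proof}
Since $\ln(\delta/r)\ge k/\delta$, Theorem~\ref{thm:old} takes $O(L\delta/k)$ rounds. This is $O(L^9/k+L)$ if $\delta\le L^8$ or $k\ge\delta/10$. Otherwise $\delta<10r/9\le2n$.

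Let each vertex node keep exactly $\delta$ edges, and discard isolated hyperedge nodes. For each hyperedge node $e$ of degree less than $r$, create a complete bipartite graph with $r$ new vertex nodes and $\delta$ new hyperedge nodes, simulated by $e$. Choose a matching of size $r-\deg(e)$ in it, and move the hyperedge end of each matching edge to $e$. The result has the required degrees and at most $n+n\delta(1+r+\delta)\le N$ nodes. The original vertex nodes gained no neighbors, so a saturating matching restricts to one of the input.
\end{proof}

\section{Distributed Hall's Theorem with Separators}\label{sec:hall}

\begin{definition}
Let $0<c\le1$ and $D\ge1$. A \emph{$(c,D)$-separated fractional matching} consists of edge weights $y\ge0$ and a set $X\subseteq V\cup E$ such that:
\begin{enumerate}
\item $y(v)\ge1$ for $v\in V$, and $y(v)\ge1+c$ for $v\in V\cap X$;
\item $y(e)\le1$ for $e\in E$, and $y(e)\le1-c$ for $e\in E\cap X$;
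\item every component of $B_y-X$ has weak diameter at most $D$, where $B_y$ is the spanning subgraph formed by the edges of positive weight.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:hall}
Given a $(c,D)$-separated fractional matching in a graph with at most $N$ nodes, a saturating matching can be computed deterministically in $O(DL/c)$ rounds.
\end{theorem}

A \emph{Hall pair} $(S,U)$ consists of $S\subseteq V$ and $U\subseteq E$ such that all $B_y$-neighbors of $U$ lie in $S$ and $B_y$ has a matching of $S$ into $U$. This is a Hall graph of the hypergraph described by $B_y$. The union of two Hall pairs $(S,U)$ and $(S',U')$ is a Hall pair: use the first matching on $S$ and the second on $S'\setminus S$, whose nodes have no neighbor in $U$.

\begin{lemma}\label{lem:pair}
Let $\ell=\lceil\log_{1+c}N\rceil$ and $R=(\ell+1)(D+2)$. Every $v_0\in V$ belongs to a Hall pair contained in the ball of radius $R$ around $v_0$.
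\end{lemma}
\begin{proof}
Let $(S,U)$ be the union of all Hall pairs in this ball, and suppose that $v_0\notin S$. Obtain $B'$ from $B_y$ by deleting $S\cup U$ and then all isolated hyperedge nodes. The remaining vertex nodes keep all their edges, so the inequalities of the definition hold in $B'$.

Let $X_j$ be the set of nodes of $X$ that lie in $B'$ and within distance $j(D+2)$ of $v_0$. Some $j\in\{0,\dots,\ell\}$ satisfies $|X_{j+1}|\le(1+c)|X_j|$, as otherwise $|X_{\ell+1}|>(1+c)^\ell\ge N$. Fix this $j$ and put $\partial=X_{j+1}\setminus X_j$.

Let $Z$ be the union of $X_{j+1}$ and all components of $B'-X$ that have a node within distance $j(D+2)+1$ of $v_0$. Then $Z$ contains $v_0$ and lies in the ball of radius $R$. Moreover, all $B'$-neighbors of $Z\setminus\partial$ lie in $Z$. Put $S'=Z\cap V$ and $U'=(Z\cap E)\setminus\partial$. The edges at $S'\setminus\partial$ end in $Z\cap E$, so comparing weights gives
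\[
|S'|-|\partial\cap V|+c|X_j\cap V|\ \le\ |U'|+|\partial\cap E|-c|X_j\cap E| .
\]
Hence $|U'|-|S'|\ge c|X_j|-|\partial|\ge0$.

For $Y\subseteq S'$, let $U'[Y]$ be the set of nodes of $U'$ whose $B'$-neighbors all lie in $Y$. We have $U'[S']=U'$ and $U'[\emptyset]=\emptyset$. Choose a minimal nonempty $Y$ with $|U'[Y]|\ge|Y|$. If some $Y_0\subseteq Y$ had fewer than $|Y_0|$ neighbors in $U'[Y]$, then $|U'[Y\setminus Y_0]|>|Y\setminus Y_0|$. In particular $Y\setminus Y_0$ would be nonempty, contradicting minimality. By Hall's theorem, $Y$ can be matched into $U'[Y]$. So $(S\cup Y,\,U\cup U'[Y])$ is a larger Hall pair in the ball, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Each $u\in V$ finds a Hall pair $(S_u,U_u)$ as in Lemma~\ref{lem:pair}, fixes a matching $M_u$ for it, and informs its nodes. Each $v\in V$ takes its partner in $M_u$, where $u$ has the largest identifier with $v\in S_u$. This needs $O(R)=O(DL/c)$ rounds.

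Suppose $v$ and $v'$ take the same node $e$, from $M_u$ and $M_{u'}$ respectively. Then $e\in U_u\cap U_{u'}$, so both $v$ and $v'$ lie in $S_u\cap S_{u'}$. Therefore $u=u'$, and hence $v=v'$.
\end{proof}

\section{Computing a Separated Fractional Matching}\label{sec:sep}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:sep}
In a normalized instance, one can deterministically compute in $\tO(L^3)$ rounds a $(c,D)$-separated fractional matching with $D=O(L^2)$ and $1/c=O\big((1+L^{11/2}/k)\log L\big)$.
\end{theorem}

We first apply Theorem~\ref{thm:nd} to the power graph $B^{10L}$, in $\tO(L^3)$ rounds. This gives clusters of weak diameter $O(L^2)$ and $\chi=O(L)$ colors, such that clusters of the same color are more than $10L$ apart. We keep this decomposition throughout. In $O(L^2)$ rounds, all clusters can simultaneously learn their $O(L)$-neighborhoods and announce the result of any computation on them.

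\subsection{Layers}

A \emph{layered weighting} gives each edge $f$ a weight $y_i(f)\ge0$ for every color $i$, and we put $y=\sum_iy_i$. A node $w$ \emph{uses} layer $i$ if $y_i(w)>0$. It is \emph{pure} if it uses only one layer. It is \emph{$\omega$-spread} if $y_i(f)\le\omega\,y_i(w)$ for all $i$ and all edges $f$ at $w$; then also $y(f)\le\omega\,y(w)$.

\begin{lemma}\label{lem:layers}
In $O(L^2)$ rounds one can compute a layered weighting such that:
\begin{enumerate}
\item $y(f)=2/(\delta+r)$ for every edge $f$;
\item for each $i$, the components of the support of $y_i$ have weak diameter $O(L^2)$;
\item every node is $O(1/\delta)$-spread, and $y_i(w)=\Omega(1/L)$ whenever $w$ uses layer $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each cluster $C$, start with the nodes within distance $3L$ of $C$, and repeatedly delete a node with fewer than $\delta/4$ remaining neighbors. Call the result the \emph{core} of $C$.

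We claim that the core contains every node $w$ within distance $2L$ of $C$. Suppose $w$ is deleted, and let $Z_j$ be the set of deleted nodes within distance $j$ of $w$. All degrees in $B$ are at least $3\delta/4$. So for $j<L$, each node of $Z_j$ has more than $\delta/2$ neighbors that were deleted before it, and these lie in $Z_{j+1}$. Each node of $Z_{j+1}$ has fewer than $\delta/4$ neighbors that were deleted after it. Thus $|Z_{j+1}|>2|Z_j|$ and $|Z_L|>2^L\ge N$, which is impossible.

Let $B_i$ be the subgraph induced by the cores of color $i$. These cores are pairwise nonadjacent, so the components of $B_i$ have weak diameter $O(L^2)$. Let $d_i(w)$ be the minimum of $L$ and the distance from $w$ to a cluster of color $i$, and put
\[
q_i(w)=\frac1\chi+\frac{2^{-d_i(w)}}{\sum_j2^{-d_j(w)}} .
\]
The denominator is at least $1$, we have $\sum_iq_i(w)=2$, and $q_i$ changes by a factor of at most $4$ along any edge.

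For an edge $f$ with vertex node $v$, let $q(f)=\sum_{i:f\in B_i}q_i(v)$. If $f\notin B_i$, then $d_i(v)=L$ by the claim. Hence $1/2\le1-\chi2^{-L}\le q(f)\le2$. Define
\[
y_i(f)=\frac{2}{\delta+r}\cdot\frac{q_i(v)}{q(f)}\quad\text{if }f\in B_i,
\]
and $y_i(f)=0$ otherwise. Items 1 and 2 are immediate. A node $w$ of $B_i$ has between $\delta/4$ and $\delta$ edges in $B_i$, each of weight $\Theta(q_i(w)/\delta)$. Since $q_i(w)\ge1/\chi$, item 3 follows.
\end{proof}

\subsection{Rounding inside a Cluster}\label{sec:cluster}

In this subsection and the next we work in the following setting.

\paragraph{Setting.}
We have a layered weighting $y$ with all totals in $[0.8,1.2]$. One side of $B$ is partitioned into a set $A$ of nodes to be rounded and a set $H$ of helpers, and all nodes of this side are $\omega$-spread. The other side is $W$, and every $w\in W$ satisfies $h(w):=y(w,H)\ge1/4$. We fix $0<\tau\le1/2$ such that $t:=\lceil\log_2(1/\tau)\rceil\le L$.

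\paragraph{The walk.}
One step of \emph{the walk} goes from $w\in W$ to $u\in H$ with probability $y(uw)/h(w)$, and then to $w'\in W$ with probability $y(uw')/y(u)$. Its transition matrix, acting on measures written as column vectors, is
\[
P(w',w)=\sum_{u\in H}\frac{y(uw)}{h(w)}\cdot\frac{y(uw')}{y(u)}\ \le\ \omega .
\]
We have $Ph=h$. Equip $\mathbb R^W$ with the inner product $\langle f,g\rangle=\sum_wf(w)g(w)/h(w)$ and its norm $\|\cdot\|$. The matrix $P\operatorname{diag}(h)$ is symmetric and positive semidefinite, so $P$ is self-adjoint with eigenvalues in $[0,1]$.

A probability vector with entries at most $\omega$ has norm at most $2\sqrt\omega$. This applies to the columns $P\mathbf 1_w$ of $P$. Since $(Pf)(w)=h(w)\langle P\mathbf 1_w,f\rangle$, we obtain
\begin{equation}\label{eq:smooth}
\|Pf\|\le2\sqrt\omega\,\|f\|_1,\qquad \|Pf\|_\infty\le3\sqrt\omega\,\|f\| .
\end{equation}

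\paragraph{Options.}
An \emph{option} is a pair $(a,i)$ such that $a\in A$ uses layer $i$. Its \emph{profile} is the probability vector $\mu_{a,i}(w)=y_i(aw)/y_i(a)$ on $W$, whose entries are at most $\omega$. We will replace $y_i(aw)$ by $z_{a,i}\mu_{a,i}(w)$ for suitable values $z_{a,i}\ge0$.

For $K\subseteq W$, the \emph{escape measure} $\eta_{a,K}$ is defined as follows. Choose $i$ with weight $z_{a,i}$, start the walk at a node drawn from $\mu_{a,i}$, and stop it at its first node of $W\setminus K$, possibly at time $0$. Keep only the walks that stop within $t$ steps. The result is a measure on pairs consisting of a layer and a walk.

\begin{lemma}\label{lem:cluster}
For every $A'\subseteq A$ there are values $z_{a,i}\ge0$ for the options of $A'$ with $\sum_iz_{a,i}=y(a)$, a set $X'\subseteq A'$, and measures $\pi_a$ for $a\in X'$, with the following properties.
\begin{enumerate}
\item[(a)] Every $a\in A'\setminus X'$ has exactly one positive value $z_{a,i}$.
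\item[(b)] The errors $b_i=\sum_{a\in A'}(z_{a,i}-y_i(a))\mu_{a,i}$ and $b=\sum_ib_i$ satisfy
\[
\|b_i\|_\infty,\ \|b\|_\infty=O(\omega\sqrt\delta\,L^{3/2}),\qquad \|P^{t+2}b\|_\infty=O(\tau\omega L^{3/2}).
\]
\item[(c)] Each $\pi_a$ has mass $\tau$, and $\pi_a\le\eta_{a,K}$ for some set $K$ that depends on $a$.
\item[(d)] For each $w\in W$, the walks ending at $w$ have mass $O(t\omega)$ under $\sum_{a\in X'}\pi_a$.
\end{enumerate}
They can be computed from the $O(t)$-neighborhood of $A'$.
\end{lemma}

\begin{proof}
Start with $z_{a,i}=y_i(a)$ and $X'=\emptyset$. A node of $A'\setminus X'$ is \emph{live} if it has at least two positive values. Let $J$ be the set of options with positive value at live nodes. Define
\[
\lambda=\sum_{(a,i)\in J}\ \sum_{j=0}^tP^j\mu_{a,i},\qquad \rho=600(t+1)\omega,\qquad K=\{w\in W:\lambda(w)>\rho\}.
\]
While $J\neq\emptyset$, we perform one of the following two operations and update $J$, $\lambda$ and $K$. Both operations shrink $J$, so $\lambda$ never increases. When $J=\emptyset$, item (a) holds.

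\medskip\noindent\textbf{Freezing.}
Suppose some live $a$ has an escape measure $\eta_{a,K}$ of mass at least $\tau$. Add $a$ to $X'$, and let $\pi_a$ be $\eta_{a,K}$ scaled down to mass $\tau$. The values of $a$ never change again, so (c) holds.

To prove (d), fix $w$ and consider the first moment at which $w\notin K$. A walk ending at $w$ can only be recorded at this moment or later, and its option belongs to $J$ at this moment. All values are at most $2$. So the total recorded mass ending at $w$ is at most $2\lambda(w)\le2\rho$, with $\lambda$ taken at this moment.

\medskip\noindent\textbf{Partial coloring.}
Otherwise every live node has escape mass less than $\tau$. At each live node, group its options in $J$ into disjoint pairs, leaving at most one unpaired. Let $m$ be the number of pairs. Then $|J|\le3m$.

For a pair $p=\{(a,i),(a,j)\}$ with $z_{a,i}\le z_{a,j}$, put
\[
z_p=z_{a,i},\qquad f_p=z_p(\mu_{a,j}-\mu_{a,i}).
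\]
Given $\xi\in[-1,1]^m$, we move the amount $\xi_pz_p$ from $z_{a,i}$ to $z_{a,j}$ for each pair. The values stay nonnegative, and $b$ changes by $f_\xi=\sum_p\xi_pf_p$. If $\xi_p=1$, the option $(a,i)$ leaves $J$. The numbers $z_p$ at one node sum to at most $1$, and in particular $\|f_p\|\le4\sqrt\omega$.

\smallskip\noindent\emph{Few large eigenvalues.}
Let $\Pi$ be the coordinate projection onto $K$, and let $Q=\Pi P\Pi$. This operator is self-adjoint with eigenvalues in $[0,1]$. Since $\|\lambda\|_1=(t+1)|J|$, its trace is at most
\[
\omega|K|\ \le\ \omega\cdot\frac{3m(t+1)}{\rho}\ =\ \frac m{200}.
\]
Let $\Lambda$ be the orthogonal projection onto the span of the eigenvectors of $Q$ with eigenvalue at least $1/2$. Its rank is at most $m/100$.

\smallskip\noindent\emph{The remaining part is small.}
The matrix $P^t-Q^t$ is entrywise nonnegative, and $\|(P^t-Q^t)\mu_{a,i}\|_1$ is the probability that the walk from $\mu_{a,i}$ visits $W\setminus K$ within $t$ steps. Also $|f_p|\le z_{a,i}\mu_{a,i}+z_{a,j}\mu_{a,j}$ pointwise. Therefore $\|(P^t-Q^t)f_p\|_1<\tau$. Define
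\[
g_p=P(P^t-Q^t)f_p+PQ^t(I-\Lambda)f_p .
\]
By \eqref{eq:smooth} and the choice of $t$,
\[
\|g_p\|\le2\tau\sqrt\omega+2^{-t}\cdot4\sqrt\omega\le6\tau\sqrt\omega .
\]
Consider the linear map $\Gamma\xi=\sum_p\xi_pg_p$ on Euclidean $\mathbb R^m$. The sum of its squared singular values is at most $36m\tau^2\omega$. So at most $m/100$ of them exceed $60\tau\sqrt\omega$.

It follows that there is a subspace $\mathcal S\subseteq\mathbb R^m$ of codimension at most $m/50$ on which
\[
\Lambda f_\xi=0\qquad\text{and}\qquad\|\Gamma\xi\|\le60\tau\sqrt\omega\,\|\xi\|_2 .
\]
For $\xi\in\mathcal S$ we have $\Gamma\xi=P^{t+1}f_\xi$. By \eqref{eq:smooth}, for each $w\in W$ the functional $\xi\mapsto(P^{t+2}f_\xi)(w)$ has norm at most $180\tau\omega$ on $\mathcal S$. Hence it agrees on $\mathcal S$ with the dot product with a vector of that norm.

\smallskip\noindent\emph{Choosing $\xi$.}
The changes of $b(w)$ and of each $b_i(w)$ are also linear in $\xi$. The coefficient of $\xi_p$ has absolute value at most $\omega z_p$, and it vanishes unless $p$ belongs to one of the at most $\delta$ neighbors of $w$. So these functionals have norm at most $\omega\sqrt\delta$.

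We have described at most $N(\chi+2)$ vectors. Give each of them the threshold $4\sqrt{\ln(100N(\chi+2))}=O(\sqrt L)$, and add a basis of $\mathcal S^\perp$ with threshold $0$. The sum in Theorem~\ref{thm:lm} is at most $1/100+m/50\le m/16$. We obtain $\xi\in\mathcal S\cap[-1,1]^m$ with at least $m/2$ coordinates in $\{-1,1\}$. It changes every entry of $b$ and of each $b_i$ by $O(\omega\sqrt{\delta L})$, and every entry of $P^{t+2}b$ by $O(\tau\omega\sqrt L)$.

Replacing $\xi$ by $-\xi$ if necessary, at least $m/4$ coordinates equal $1$. So the operation removes at least $|J|/12$ options. Initially $|J|\le N\chi$, so there are $O(L)$ partial coloring operations. Summing their errors proves (b).

All vectors and walks in the construction are supported within distance $2t+5$ of $A'$, which gives the last assertion.
\end{proof}

\subsection{Rounding Half of a Side}

We stay in the setting of Section~\ref{sec:cluster}. Let $\gamma=C_0\,\omega\sqrt\delta\,L^{5/2}$, where $C_0$ is a sufficiently large absolute constant. Put $s=1$ if $A\subseteq V$, and $s=-1$ if $A\subseteq E$.

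\begin{lemma}\label{lem:half}
Suppose $\gamma\le1/(100t)$ and $0<\kappa\le1/(100t)$. In $O(L^2)$ rounds one can compute a set $X\subseteq A$ and a layered weighting $y'$, with the support of each $y'_i$ contained in that of $y_i$, such that:
\begin{enumerate}
\item[(i)] every node of $A\setminus X$ is pure;
\item[(ii)] the total of each node of $X$ changes by $s\kappa\tau$, and all other totals in $A\cup H$ are unchanged;
\item[(iii)] $|y'(w)-y(w)|=O(\tau\omega L^{5/2}+\kappa t\omega L)$ for every $w\in W$;
\item[(iv)] every node of $A\cup H$ is $3\omega$-spread;
\item[(v)] $y'_i(w)\ge y_i(w)/2-\gamma$ and $y'(w,A)\ge0.9\,y(w,A)-\gamma$ for all $w\in W$ and all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
All clusters $C$ apply Lemma~\ref{lem:cluster} in parallel, with $A'=A\cap C$ and the same walk. Let $X$ be the union of the sets $X'$, and let $b_i$ and $b$ now denote the errors summed over all clusters. A node is within distance $2t+5$ of at most one cluster of each color. Thus
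\begin{equation}\label{eq:sum}
\|b_i\|_\infty,\ \|b\|_\infty\le\gamma,\qquad\|P^{t+2}b\|_\infty=O(\tau\omega L^{5/2}),
\end{equation}
and the walks ending at any given node have mass $O(t\omega L)$ under $\sum_{a\in X}\pi_a$.

To \emph{shift} a real amount $\theta$ along a walk $w_0,u_1,w_1,\dots,u_\ell,w_\ell$, subtract $\theta$ from each edge $u_jw_{j-1}$ and add $\theta$ to each edge $u_jw_j$. Divide the change on an edge among its layers in proportion to their weights in $y$. A shift preserves the totals of the helpers and transfers $\theta$ from the total of $w_0$ to the total of $w_\ell$. We obtain $y'$ in three steps, always computing walk probabilities from $y$.
\begin{enumerate}
\item Replace $y_i(aw)$ by $z_{a,i}\mu_{a,i}(w)$ for all options $(a,i)$. This changes the totals on $W$ by $b$.
\item For every walk $\sigma$ with $t+2$ steps, starting at some $w_0$, shift $b(w_0)\Pr[\sigma\mid w_0]$ along $\sigma$. The net change of the totals on $W$ is now $P^{t+2}b$.
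\item For every $a\in X$, layer $i$ and walk $\sigma$ starting at some $w_0$, add $s\kappa\,\pi_a(i,\sigma)$ to the weight of $aw_0$ in layer $i$, and shift the same amount along $\sigma$. In total this changes $y(a)$ by $s\kappa\tau$. On $W$ it affects only the last nodes of the walks.
\end{enumerate}
Items (i)--(iii) follow from Lemma~\ref{lem:cluster} and \eqref{eq:sum}.

It remains to bound the change on each edge. Since $Ph=h$, each step of the walk started from the measure $h$ traverses a helper edge $uw$ with mass $y(uw)$ in each direction. So if walks of at most $\ell$ steps, possibly stopped early, start from a measure bounded by $\alpha h$, then the resulting shifts change $y(uw)$ by at most $2\ell\alpha\,y(uw)$.

In step 2 we have $|b|\le\gamma\le4\gamma h$ and $\ell=t+2\le3t$. In step 3 we have $\ell\le t$, and by Lemma~\ref{lem:cluster}(c) the starting mass at $w$ is at most
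\[
\kappa\,(y(w,A)+\gamma)\le\kappa\le4\kappa h(w).
\]
The relative change of a helper edge is therefore at most $24t\gamma+8t\kappa<1/2$, in every layer. Again by (c), step 3 multiplies each weight $z_{a,i}\mu_{a,i}(w)$ by a factor in $[1-\kappa,1+\kappa]$.

These bounds show that $y'$ is nonnegative, that no support grows, and that (iv) holds. Together with \eqref{eq:sum} they give (v). The three steps take $O(t)$ further rounds.
\end{proof}

\subsection{Rounding Both Sides}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
For a sufficiently small absolute constant $\varepsilon>0$, set
\[
\tau=\varepsilon\min\{1,kL^{-7/2}\},\qquad t=\lceil\log_2(1/\tau)\rceil=O(\log L),\qquad\kappa=\frac\varepsilon t\min\{1,kL^{-2}\}.
\]
We apply Lemma~\ref{lem:half} four times, always with $\omega=O(L/\delta)$, where the constant does not depend on $\varepsilon$. So we can choose $\varepsilon$ such that the error in Lemma~\ref{lem:half}(iii) is at most $k/(4\delta)$ each time. Also, $\delta>L^8$ gives $\gamma=O(L^{-1/2})\le1/(100t)$.

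Start from the weighting of Lemma~\ref{lem:layers}. Its totals lie in $[0.94,1.06]$ and satisfy
\begin{equation}\label{eq:slack}
y(v)\ge1+\frac k{2\delta}\quad(v\in V),\qquad y(e)\le1-\frac k{2\delta}\quad(e\in E).
\end{equation}
Each node will lie in $W$ twice, in $A$ once and in $H$ once. Its total thus moves by at most $k/(2\delta)+\kappa\tau<0.1$ and stays in $[0.8,1.2]$.

\paragraph{Rounding one side.}
Suppose all nodes of a side $S$ are $\omega$-spread, with $\omega=O(L/\delta)$. For each $w$ on the other side, $\sum_{a\in S}y(aw)^2=O(\omega)$. By Hoeffding's inequality and a union bound, each cluster $C$ can choose signs for the nodes of $S\cap C$ so that
\[
\Big|\sum_{a\in S\cap C}\pm\,y(aw)\Big|=O(\sqrt{\omega L})\qquad\text{for all }w.
\]
Each $w$ is adjacent to at most $\chi$ clusters, and $\chi\sqrt{\omega L}=o(1)$. So the signs split $S$ into $S_1$ and $S_2$ with $y(w,S_1),y(w,S_2)\ge0.39$ for all $w$.

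Apply Lemma~\ref{lem:half} with $(A,H)=(S_1,S_2)$. Afterwards all nodes of $S$ are $3\omega$-spread by (iv), and $y(w,S_1)\ge1/4$ by (v). We can therefore apply it again with $(A,H)=(S_2,S_1)$ and parameter $3\omega$.

\paragraph{The two sides.}
First round $S=V$. Here $\omega=O(1/\delta)$, so $\gamma=O(L^{-3/2})$. Afterwards the vertex nodes are still $O(1/\delta)$-spread, so every edge has weight $O(1/\delta)$. If a hyperedge node $e$ uses layer $i$, then initially $y_i(e)=\Omega(1/L)$. By (v) and $\gamma=o(1/L)$, this is still true. Hence the hyperedge nodes are $O(L/\delta)$-spread, and we can round $S=E$.

\paragraph{The result.}
Let $X$ be the union of the four sets returned by Lemma~\ref{lem:half}, and let $c=\kappa\tau$. The two errors of size at most $k/(4\delta)$ at each node are covered by \eqref{eq:slack}. By (ii), each node of $X$ has additional slack $c$. This gives conditions 1 and 2 in the definition of a separated fractional matching.

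Supports never grow, so every node outside $X$ is pure at the end. Two pure nodes joined by an edge of positive weight use the same layer. Each component of $B_y-X$ therefore lies in one component of a single layer, and has weak diameter $O(L^2)$. Finally,
\[
\frac1c=O\Big(t\Big(1+\frac{L^{7/2}}k\Big)\Big(1+\frac{L^2}k\Big)\Big)=O\Big(\Big(1+\frac{L^{11/2}}k\Big)\log L\Big).
\]
Everything after the network decomposition takes $O(L^2)$ rounds.
\end{proof}

\section{Hypergraph Sinkless Orientation}\label{sec:hso}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:norm} we may assume that the instance is normalized. Apply Theorem~\ref{thm:sep} and then Theorem~\ref{thm:hall}. This yields a saturating matching in
\[
\tO(L^3)+O\big(L^3(1+L^{11/2}/k)\log L\big)=\tO(\log^3n)+O(\log^9n/k)
\]
rounds. Make each matched hyperedge outgoing for its partner, and orient the others arbitrarily.
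\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
Replace each left node by $j$ copies with the same neighborhood. This is a multihypergraph with at most $n^2$ vertices, degrees at least $\delta$ and rank at most $jr<\delta$. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $q\ge3$, sinkless orientation of $q$-regular graphs with at most $m$ nodes requires $\Omega(\log_qm)$ deterministic rounds~\cite{BFH,CKP}. Let $q=3(k+1)$ and $m=\lfloor n/r\rfloor$, and let $G$ be such a graph.

Replace each node $x$ of $G$ by a set $V_x$ of $r$ vertices, and add $r-1$ copies of the hyperedge $V_x$. For each edge $xx'$ of $G$, add a \emph{shared} hyperedge with $\lfloor r/2\rfloor$ vertices from each of $V_x$ and $V_{x'}$. Choose these vertices by going through each $V_x$ in cyclic order. Since $\lfloor r/2\rfloor\ge r/3$, every vertex lies in at least $k+1$ shared hyperedges. So the degrees are at least $(r-1)+(k+1)=\delta$, and the rank is $r$.

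In an HSO, the $r$ vertices of $V_x$ need $r$ distinct outgoing hyperedges, so one of these is shared. Orient the corresponding edge of $G$ away from $x$, and orient any remaining edges arbitrarily. No edge receives two orientations, and $G$ has no sink. The graph $G$ can simulate the hypergraph with constant overhead, which proves the bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hall}]
Take the vertex set $\mathbb Z_n$ with $n=2r^2$. The hyperedges are all $n$ cyclic intervals of length $r$, together with second copies of $n/r$ pairwise disjoint ones. Every vertex has degree $r+1$.

A component of a Hall graph has at least as many hyperedges as vertices, and its vertex set is a cyclic interval of some length $\ell\ge r$. If $\ell<n$, this interval contains at most $(\ell-r+1)+\ell/r$ hyperedges. So $\ell\ge r(r-1)$ in every case. The component then has two vertices at cyclic distance $r(r-1)-1$. A hyperedge spans cyclic distance at most $r-1$, so these vertices are $\Omega(r)=\Omega(\sqrt n)$ apart.
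\end{proof}

\end{document}
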